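\documentclass[preprint,secnumarabic,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\FT}{\mathcal{F}_T}
\newcommand{\GS}{\mathcal{G}_S}
\newcommand{\FS}{\mathcal{F}_S}
\newcommand{\KS}{\mathcal{K}_S}

\begin{document}
\title{Modified $f(R,G,T)$ Gravity without the Phantom: a Stable Bounce, and Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounces in the $f(R,G,T)$ quintom model have been obtained with a phantom field, which is a ghost. We prove that this field can be removed. We construct a Lagrangian $f(R,G)$ with a geodesically complete, spatially flat vacuum bounce whose linear perturbations have neither ghosts nor gradient instabilities, at any time and on any scale. The effective Planck mass is bounded away from zero. The equation of state crosses the phantom divider before and after the bounce, and the universe goes on to Starobinsky inflation and then to the de Sitter solution of general relativity. The no-go theorems for second-order scalar-tensor theories are avoided because one of the two auxiliary scalars does not propagate. We also derive necessary conditions. For arbitrary $f(R,G,T)$, a complete bounce with $f_R>0$ and no tensor ghost obeys a sharp lower bound on the kinetic energy of the phantom. In vacuum, a stable complete bounce must have $f_R<0$ throughout the remote past or the remote future. General relativity can therefore be recovered at one end of the history, as it is here, but not at both.
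\end{abstract}

\maketitle

\section{Introduction}

Whether the expansion of the universe had a beginning, or followed an earlier contraction, is an old question. In general relativity (GR) a spatially flat universe can turn from contraction to expansion only if its matter violates the null energy condition. One must therefore change either the matter or the law of gravity.

The quintom model changes the matter. It combines a canonical scalar with a phantom, whose kinetic energy is negative \cite{quintom}. Modified gravity instead replaces the Ricci scalar $R$ in the action by a function of $R$, the Gauss-Bonnet invariant $G$, or the trace $T$ of the stress-energy tensor \cite{Starobinsky,DS,Harko}. Milani \cite{Milani} joined the two approaches by coupling $f(R,G,T)$ gravity to a quintom. That paper gives local conditions for a bounce and numerical solutions for $f=R$, in which the equation of state (EoS) crosses the phantom divider only when the phantom is present. Later numerical studies treat other functions $f$ and report double crossings and stability conditions, but they keep the phantom \cite{follow}.

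Removing the ghost is difficult. Bouncing backgrounds are known in $f(R)$ and Gauss-Bonnet models \cite{local}, but stability near a bounce does not imply stability over the whole history. In Horndeski theory, a nonsingular flat solution that is stable at all times must have $\int a\FT\,dt$ convergent in the past or in the future, where $\FT$ is the gradient coefficient of the gravitons \cite{LMR,Kobayashi}. Akama and Kobayashi \cite{AK} proved the same for generalized multi-Galileons with positive definite kinetic and gradient matrices. Known ways out include letting the Planck mass vanish in the past \cite{APR}, going beyond Horndeski theory \cite{beyond}, and adding a vector field \cite{Nilsson}; see \cite{review} for a review. For Gauss-Bonnet couplings the evidence has been negative. Sberna and Pani \cite{SP} excluded flat bounces in Einstein-scalar-Gauss-Bonnet gravity. Yoshida et al.\ \cite{Yoshida} found the nonsingular $f(R,G)$ models they examined to be unstable for most of their evolution.

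We show that $f(R,G)$ gravity nevertheless admits a complete bounce that is stable at all times, with $\FT$ bounded below by a positive constant. To our knowledge it is the first such solution in this class. As in the papers just cited, \emph{stable} means that linear perturbations of the flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solution have no ghost and no gradient instability.

Three ingredients come from earlier work. De Felice and Suyama \cite{DS} discovered that the scalar mode of $f(R,G)$ gravity has a $k^4$ term in its dispersion relation. Higher spatial derivatives were used against gradient instabilities in \cite{k4}. Reconstructing a Lagrangian from a chosen solution is also a familiar method \cite{IS}. The new step is to show that the Hessian of $f$, which produces the $k^4$ term, can keep the $k^2$ term positive as well, and that this can be arranged over an entire history within one single-valued Lagrangian.

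Section 2 gives the modified Friedmann equations, and section 3 the action for perturbations. Section 4 proves necessary conditions for a complete bounce. Section 5 treats the inflationary part of the solution. The main result, Theorem 2, is stated and proved in section 6. Section 7 summarizes the results and their limitations. The longer calculations are in the Appendix.

\section{The Model}

We use the action of \cite{Milani}, with signature $(-,+,+,+)$ and its two coupling constants set to one:
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left[\tfrac12 f(R,G,T)+\tfrac12(\partial\phi)^2-\tfrac12(\partial\psi)^2-V(\phi,\psi)+\mathcal L_{m,r}\right].
\end{equation}
Here $\phi$ is the phantom, $\psi$ is canonical, and $\mathcal L_{m,r}=p$ describes a perfect fluid. For the metric $ds^2=-dt^2+a^2d\mathbf x^2$, with $H=\dot a/a$,
\begin{equation}
R=6\dot H+12H^2,\qquad G=24H^2(\dot H+H^2),\qquad \omega_{eff}=-1-\frac{2\dot H}{3H^2}.
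\end{equation}
Write $F=f_R$, $\xi=f_G$, $U=RF+G\xi-f$, and
\begin{equation}\label{defs}
W=4\dot\xi,\qquad Q=F+HW,\qquad J=\dot F+H^2W,\qquad \Theta=HQ+\tfrac12J .
\end{equation}
These definitions imply
\begin{equation}\label{Fdot}
\dot F-HF=J-HQ .
\end{equation}
The modified Friedmann equations (section 8.1) are
\begin{eqnarray}
6H(HF+J)&=&U+2\rho+2f_T(\rho+p)+\dot\psi^2-\dot\phi^2+2V,\label{fr1}\\
\dot J-HJ+2\dot HF&=&-\mathcal N,\qquad \mathcal N=(1+f_T)(\rho+p)+\dot\psi^2-\dot\phi^2 .\label{fr2}
\end{eqnarray}
The matter terms are those of \cite{Milani}. The Gauss-Bonnet terms agree with Eqs.\ (19) and (20) of \cite{DS}, and differ from the expressions printed in \cite{Milani}.

By \emph{vacuum} we mean that there is no phantom and no fluid, and that $\psi$ is absent or rests at a minimum with $V=0$. In the last case its perturbation is a decoupled Klein-Gordon field. In vacuum $\dot U=R\dot F+G\dot\xi$, which gives
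\begin{equation}\label{prop}
\frac{d}{dt}\left[6H(HF+J)-U\right]=6H(\dot J-HJ+2\dot HF).
\end{equation}
So Eq.\ (\ref{fr2}) preserves the constraint (\ref{fr1}).

We also need the Hessian of $f$ in the $(R,G)$ plane. Let $M=f_{RR}+8H^2f_{RG}+16H^4f_{GG}$, and suppose $M\neq0$. In the basis $e_1=(1,4H^2)$, $e_2=(0,4)$, the Hessian can be written as
\begin{equation}\label{hess}
\begin{pmatrix}M&\beta M\\ \beta M&\beta^2M+d\end{pmatrix},\qquad d=\frac{16(f_{RR}f_{GG}-f_{RG}^2)}{M}.
\end{equation}
This defines $\beta$. We set
\begin{equation}
\nu=-4\dot H^2d .
\end{equation}
The background moves with velocity $(\dot R,\dot G)=\dot R\,e_1+12H\dot H^2e_2$. When $F$ and $\xi$ do not depend on $T$, the chain rule therefore gives
\begin{equation}\label{chain}
J=M(\dot R+12H\dot H^2\beta),\qquad W=\beta J-3H\nu .
\end{equation}
Note that $M$ multiplies the highest derivative in the Friedmann equations.

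A \emph{complete bounce} is a smooth solution defined for all real $t$, with $H<0$ at all sufficiently early times and $H>0$ at all sufficiently late times. Its scale factor has a positive lower bound, so the spacetime is timelike and null geodesically complete.

\section{Perturbations of the vacuum solutions}

Vector perturbations do not propagate. The tensor action is known \cite{KYY,DT}:
\begin{equation}
\mathcal S_T=\frac18\int dt\,d^3x\,a^3\left[Q\,\dot h_{ij}^2-\frac{\FT}{a^2}(\partial h_{ij})^2\right],\qquad \FT=F+\dot W .
\end{equation}
For scalars, let $\zeta$ be the curvature perturbation in the gauge $\delta F+4H^2\delta\xi=0$ of \cite{DS}, and put
\begin{equation}
n=3QH^4\nu .
\end{equation}
Suppose that $M$, $Q$, $J$ and $\Theta^2+n$ do not vanish. In section 8.2 we show that a Fourier mode of any wavenumber $k\ne0$ has the Lagrangian
\begin{equation}\label{LS}
L_S=a^3\left[\GS\dot\zeta^2-\FS\frac{k^2}{a^2}\zeta^2-\KS\frac{k^4}{a^4}\zeta^2\right],
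\end{equation}
where
\begin{eqnarray}
\GS&=&\frac{3QJ^2}{4(\Theta^2+n)},\qquad \KS=\frac{\nu}{3Q}\,\GS,\label{GK}\\
\FS&=&\frac1a\frac{d}{dt}(aX)-\FT,\qquad X=\frac{Q^2\Theta+3\nu QH^2(HQ-J/2)}{\Theta^2+n}.\label{FX}
\end{eqnarray}
The form (\ref{LS}) is due to \cite{DS}; the expressions (\ref{GK}) and (\ref{FX}) are what make a global analysis possible. The stability conditions are
\begin{equation}
Q>0,\qquad \FT>0,\qquad \GS>0,\qquad \FS>0,\qquad \KS\ge0 .
\end{equation}
In particular, stability at short wavelengths requires $\nu\ge0$.

Two other forms of $\FS$ are derived in section 8.3. Where $H\ne0$,
\begin{equation}\label{FD}
\FS=\frac{J\dot H}{H^3}+\frac1a\frac{d}{dt}(a\Delta),\qquad \Delta=\frac{J^2\Theta}{4H^2(\Theta^2+n)} .
\end{equation}
Where $\Theta\neq0$, the value of $\FS$ for $\nu\equiv0$ is
\begin{equation}\label{F0}
\FS^0=\frac{J^2}{4\Theta^2}\left(4Q-\FT+\frac{4\dot HWQ}{J}\right).
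\end{equation}

Equation (\ref{FX}) shows where the no-go argument applies. Stability requires $d(aX)/dt>a\FT$. If $\int a\FT dt$ diverges at both ends, $X$ must pass through zero. For $\nu=0$ we have $X=Q^2/\Theta$, which cannot vanish; this is the argument of \cite{LMR,Kobayashi}. For $\nu>0$ and $H\neq0$, the function $X$ is finite at $\Theta=0$ and its numerator can change sign. There is no conflict with \cite{AK}. The Lagrangian $FR+\xi G-U(F,\xi)$ does have second-order equations, but one combination of $\delta F$ and $\delta\xi$ has no kinetic term on FLRW \cite{DT}. The hypothesis of positive definite matrices therefore fails.

\section{Necessary conditions for a successful bounce}

Define $P=J+2HF$. By Eq.\ (\ref{Fdot}),
\begin{equation}\label{PF}
\dot F=P-H(F+Q).
\end{equation}
Equations (\ref{Fdot}) and (\ref{fr2}) give $\dot P=3HJ+2H^2(F-Q)-\mathcal N$, and hence
\begin{equation}\label{mono}
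\frac{d}{dt}\left(\frac{P}{a^3}\right)=-\frac{\mathcal N+2H^2(2F+Q)}{a^3}.
\end{equation}
This holds for every $f(R,G,T)$. It plays the role of the focusing inequalities known for scalar-tensor gravity without the Gauss-Bonnet term \cite{GW}.

\medskip\noindent\textbf{Theorem 1.} \emph{Consider a complete bounce with $Q>0$ at all times.}

\emph{(a) Let $f(R,G,T)$ be arbitrary. If $f_R>0$ and $(1+f_T)(\rho+p)\ge0$ at all times, then}
\begin{equation}\label{bound}
\int_{-\infty}^{\infty}\frac{\dot\phi^2}{a^3}dt\ \ge\ \int_{-\infty}^{\infty}\frac{\dot\psi^2+(1+f_T)(\rho+p)+2H^2(2F+Q)}{a^3}dt\ >0 .
\end{equation}

\emph{(b) Let $f$ be the sum of a function of $(R,G)$ and a function of $T$. If $\mathcal N\ge0$, $M\ne0$ and $\nu\ge0$ at all times, then there is $c>0$ such that $f_R\le-c\,a$ at all sufficiently early times or at all sufficiently late times.}

\medskip\noindent\emph{Proof.} (a) Suppose that $P/a^3\le-c<0$ at all late times. Since $H>0$ there, Eq.\ (\ref{PF}) gives $\dot F\le-c\,a_{\min}^3$, and $F$ becomes negative. Hence $\limsup_{t\to\infty}P/a^3\ge0$. By time reversal, $\liminf_{t\to-\infty}P/a^3\le0$. Integrate Eq.\ (\ref{mono}) between sequences of times that realize these limits. Monotone convergence gives (\ref{bound}), with infinite values allowed.

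(b) Wherever $J=0$, Eq.\ (\ref{chain}) gives $W=-3H\nu$, so that $F=Q+3H^2\nu>0$. Consider the continuous function $P_+=J+2H\max(F,0)$. At a zero of $P_+$ we must have $F>0$, since $F\le0$ would imply $J=0$. Near such a zero $P_+=P$, and $P/a^3$ is nonincreasing by (\ref{mono}). Thus $P_+$ cannot reach zero from below: once negative, it stays negative.

If $P_+$ vanished identically, Eq.\ (\ref{mono}) would give $H\equiv0$. Time reversal changes the sign of $P_+$ and preserves the hypotheses. We may therefore assume that $P_+<0$ and $H>0$ for all $t\ge t_*$. On this half-line $J<0$, so $F/a$ is strictly decreasing by (\ref{Fdot}). If $F$ stayed positive, $P/a^3$ would stay below its negative value at $t_*$, which was shown in (a) to be impossible. So $F/a$ becomes negative and continues to decrease. $\square$

\medskip
The bound (\ref{bound}) is sharp: for $f=R$ one has $P=2H$, and equality holds whenever $H/a^3\to0$ at both ends. Part (a) says that no choice of $f$ or $V$ can replace the phantom while $f_R$ and $Q$ stay positive. Part (b) applies to every stable vacuum bounce with $M\neq0$, and shows that it cannot approach GR at both ends.

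A negative $f_R$ is not itself an instability, because the kinetic coefficient of the gravitons is $Q=f_R+HW$. We shall place the epoch with $f_R<0$ in the remote past, and build the solution backward from its future.

\section{Inflation and crossing over the phantom divider}

Fix $\lambda>0$ and $\Lambda>0$. The late part of the solution is governed by a function $f_0(R)$ with
\begin{equation}\label{star}
f_0(R)=R-2\Lambda+\lambda R^2\qquad\text{for }R\ge3\Lambda .
\end{equation}
The tangent to this graph at $3\Lambda$ meets the axis at $R_*=(2\Lambda+9\lambda\Lambda^2)/(1+6\lambda\Lambda)$, which lies between $3\Lambda/2$ and $2\Lambda$. Choose $R_1$ and $\eta>0$ with
\begin{equation}
\tfrac32\Lambda<R_1-\eta<R_1<R_* .
\end{equation}
For small $F_1>0$, the chord from $(R_1,\eta F_1)$ to $(3\Lambda,f_0(3\Lambda))$ has slope strictly between $F_1$ and $f_0'(3\Lambda)$. So (\ref{star}) extends smoothly to a neighbourhood of $[R_1,\infty)$ with
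\begin{equation}
f_0''>0,\qquad f_0(R_1)=\eta F_1,\qquad f_0'(R_1)=F_1 .
\end{equation}

In the metric $\tilde g=Fg$, this theory is GR with a canonical scalaron $\sigma=\sqrt{3/2}\,\ln F$ and potential $\mathcal V=U/(2F^2)$. Its slope is
\begin{equation}
\frac{d\mathcal V}{dF}=\frac{2f_0-RF}{2F^3}.
\end{equation}
On $[R_1,3\Lambda]$, convexity gives $f_0\le F(\eta+R-R_1)$, so $2f_0-RF\le F[R-2(R_1-\eta)]<0$. For $R\ge3\Lambda$ we have $2f_0-RF=R-4\Lambda$. Thus $\mathcal V$ falls from $\mathcal V_1=(R_1-\eta)/(2F_1)$ to a positive minimum at $R=4\Lambda$, and then rises toward the Starobinsky plateau $1/(8\lambda)$. Take $F_1$ small enough that $\mathcal V_1>1/(8\lambda)$.

At a time $t_1$, set $R=R_1$ and $H=H_1>0$. For small $H_1$, the definition of $R$ and the constraint (\ref{fr1}) give
\begin{equation}\label{data}
\dot H=\frac{R_1}{6}-2H_1^2>0,\qquad \dot F=\frac{(R_1-\eta)F_1}{6H_1}-H_1F_1>0 .
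\end{equation}
Let a prime on $\sigma$ denote the derivative in the cosmic time of $\tilde g$. Then
\begin{equation}
\sigma''+3\tilde H\sigma'+\mathcal V_{,\sigma}=0,\qquad 3\tilde H^2=\mathcal E=\tfrac12\sigma'^2+\mathcal V .
\end{equation}
The rate $\tilde H=(H+\dot F/2F)/\sqrt F$ starts positive and is bounded away from zero, so $\mathcal E$ decreases.

The field first moves toward larger $\sigma$, and it cannot stop until it has passed the minimum. Beyond the minimum $\sigma''\le-3\tilde H\sigma'$, so this first run has finite length. If the field turns, its energy is then below $1/(8\lambda)<\mathcal V_1$, and it remains in a compact interval that excludes its starting point. In either case the solution exists for all later times, $F$ is bounded, and
\begin{equation}\label{noreturn}
R(t)>R_1\qquad\text{for all }t>t_1 .
\end{equation}
By LaSalle's invariance principle, the field tends to the minimum. Since $U>0$, the constraint (\ref{fr1}) keeps $H$ positive, and $H\to\sqrt{\Lambda/3}$.

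During the first run $d\mathcal E/d\sigma=-3\tilde H\sigma'\ge-\sqrt6\,\mathcal E$, and at its end $\mathcal E<\mathcal V_1$. Its length is therefore at least $6^{-1/2}\ln[\mathcal E(t_1)/\mathcal V_1]$, which diverges as $H_1\to0$. For small $H_1$ the scalaron thus comes to rest as far along the plateau as we wish. This is the usual starting point of Starobinsky inflation \cite{Starobinsky}. At that moment $H^2=U/(6F)>\Lambda/3$, so $H$ must later decrease. Since $\dot H(t_1)>0$, the parameter $\omega_{eff}$ crosses $-1$ after $t_1$.

\section{Construction of a stable bounce}

\noindent\textbf{Theorem 2.} \emph{For any $\lambda,\Lambda>0$ there are $R_-\in(0,3\Lambda)$ and a smooth Lagrangian on $R>R_-$,
\begin{equation}
f(R,G)=A_0(R)+A_1(R)\,G+A_2(R)\,G^2,
\end{equation}
equal to $R-2\Lambda+\lambda R^2$ for $R\ge3\Lambda$, which has a complete vacuum bounce with the following properties.}

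\emph{(i) $H$ and $\dot H$ are bounded. $H$ has a single zero, and tends to $-\sqrt{R_-/12}$ in the past and to $\sqrt{\Lambda/3}$ in the future. The EoS parameter crosses $-1$ both before and after the bounce.}

\emph{(ii) There is $c>0$ such that $Q\ge c$ and $\FT\ge c$ at all times. Also $M>0$ at all times.}

\emph{(iii) Up to a time $t_1$ after the bounce, the scalar coefficients are smooth, with $\GS\ge c$, $\FS\ge c$ and $\KS\ge0$. The coefficient $\KS$ vanishes outside a bounded interval.}

\emph{(iv) From $t_1$ on, the solution is that of section 5. There the theory is conformal to GR with a canonical scalar, so all modes have positive kinetic energy and unit speed.}

\medskip
Part (iv) is stated in terms of the scalaron because $\zeta$ is not a good variable at its turning points, as for any oscillating inflaton.

The proof continues the solution of section 5 into the past. We choose functions of time that satisfy Eq.\ (\ref{fr2}) with $\mathcal N=0$, and set
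\begin{equation}\label{fbar}
\xi(t)=\frac14\int_{t_1}^tW\,dt,\qquad \bar f(t)=f_0(R_1)+\int_{t_1}^t(F\dot R+\xi\dot G)\,dt .
\end{equation}
By Eq.\ (\ref{prop}), the constraint then holds with $U=RF+G\xi-\bar f$. The last step produces one Lagrangian that realizes all these choices. The times used are ordered as $t_2<t_0<t_b<t_1$, where $t_b$ is the bounce.

\subsection{Through the bounce}

By (\ref{data}), $\dot R(t_1)>0$. We continue $R(t)$ smoothly to the past with $\dot R>0$, keeping it equal to the $f_0$ solution near $t_1$. For now $W=0$, so that
\begin{equation}\label{sys1}
\dot H=\frac R6-2H^2,\qquad \dot F=J,\qquad \dot J=HJ-2\dot HF .
\end{equation}

First keep $R$ above a constant $R_2$ with $\max(12H_1^2,R_1-\eta)<R_2<R_1$. While $|H|\le H_1$ we have $\dot H\ge R_2/6-2H_1^2>0$. Hence $H$ reaches zero at a finite time $t_b<t_1$.

We claim that $F>0$ and $J>0$ on $[t_b,t_1]$. As long as $F>0$, the ratio $J/a$ increases toward the past, so $J>0$ and $F\le F_1$. Equation (\ref{fbar}) then gives $\bar f\ge F_1(\eta-R_1+R_2)>0$. The constraint reads $\bar f=6(\dot H+H^2)F-6HJ$. At a first zero of $F$ it would give $\bar f\le0$, which proves the claim.

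Slightly before $t_b$ we therefore have $F>0$, $\Theta=HF+J/2>0$, and $H=-h$ with $0<h<H_1$. Going further back, let $R$ fall smoothly to $6h^2$ during a short interval, whose earlier end we call $t_0$. The right sides of (\ref{sys1}) contain $R$ but not $\dot R$. So $H$, $F$ and $J$ change arbitrarily little if the interval is short enough. We obtain $\dot H(t_0)<0$, because its value is close to $-h^2$, and
\begin{equation}\label{mid}
F>0,\qquad J>0,\qquad \Theta>0\qquad\text{on }[t_0,t_1].
\end{equation}
On this interval we take $\nu=0$. Equations (\ref{GK}) and (\ref{F0}) then give
\begin{equation}\label{midS}
Q=\FT=F>0,\qquad \GS=\FS=\frac{3FJ^2}{4\Theta^2}>0 .
\end{equation}

For $t<t_0$, continue $R$ in any smooth way with $\dot R>0$ and a positive limit $R_-$. The first equation in (\ref{sys1}) is equivalent to the linear equation $d^2(a^2)/dt^2=Ra^2/3$. Hence $a^2$ is convex with its minimum at $t_b$, the solution exists for all earlier times, and $H<0$ there. Moreover,
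\begin{equation}
\frac{d}{dt}(a^4\dot H)=\frac{a^4\dot R}{6}>0\qquad(t\le t_1).
\end{equation}
So $\dot H$ changes sign exactly once before $t_1$, between $t_0$ and $t_b$. This is the first crossing of the phantom divider. For $t\le t_0$,
\begin{equation}\label{eps}
0<\epsilon<2,\qquad\text{where}\quad \epsilon=-\frac{\dot H}{H^2}=2-\frac{R}{6H^2}.
\end{equation}
On this half-line $H$ is monotone and bounded, and (\ref{sys1}) forces $H\to-\sqrt{R_-/12}$. Together with section 5, this proves (i).

\subsection{The contracting phase}

The metric is now fixed for all times. We next switch on $W$ for $t<t_0$. Given a function $u(t)$, define $F$ and $J$ from their values at $t_0$ by the linear system
\begin{equation}\label{sys2}
\dot F=HF+(1+u)J,\qquad \dot J=HJ-2\dot HF,
\end{equation}
and put $W=(J-\dot F)/H^2$. Then Eq.\ (\ref{fr2}) holds, and (\ref{defs}) gives
\begin{equation}\label{Qu}
W=-\frac FH-\frac{uJ}{H^2},\qquad Q=\frac{uJ}{|H|},\qquad \Theta=\left(\tfrac12-u\right)J .
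\end{equation}
Differentiate $W$ and eliminate $F$. With $w=-W$ and the backward time $s=-t$, the result is
\begin{eqnarray}
\frac{dJ}{ds}&=&|H|(1-2\epsilon u)\,J+2\epsilon|H|^3\,w,\label{coop1}\\
\frac{dw}{ds}&=&\frac{\Gamma(u)-\dot u}{H^2}\,J+|H|\left[1+\epsilon(1+2u)\right]w,\label{coop2}
\end{eqnarray}
where
\begin{equation}
\Gamma(u)=|H|\left[1+u+\epsilon u(1-2u)\right].
\end{equation}
By (\ref{eps}), $\Gamma$ is concave in $u$, and $\Gamma(1)=|H|(2-\epsilon)>0$.

Choose $t_2<t_0$ so close to $t_0$ that the $W=0$ solution of (\ref{sys1}) still obeys the inequalities (\ref{mid}) on $[t_2,t_0]$. That solution corresponds to $u_0=|H|F/J\in(0,\frac12)$, and Eq.\ (\ref{coop2}) shows that $\dot u_0=\Gamma(u_0)$. Let $\theta(t)$ be smooth and nondecreasing, equal to $0$ near $t_2$ and to $1$ near $t_0$. Set
\begin{equation}
u=\theta u_0+1-\theta\quad\text{on }[t_2,t_0],\qquad u=1\quad\text{for }t\le t_2 .
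\end{equation}
The new solution coincides with the old one near $t_0$. By concavity,
\begin{equation}
\dot u=\theta\,\Gamma(u_0)-\dot\theta(1-u_0)\le\theta\,\Gamma(u_0)+(1-\theta)\Gamma(1)\le\Gamma(u).
\end{equation}
Both off-diagonal coefficients of the linear system (\ref{coop1}), (\ref{coop2}) are therefore nonnegative. Such a system preserves the conditions $J>0$, $w\ge0$, which hold at $t_0$. Hence, for all $t\le t_0$,
\begin{equation}\label{signs}
J>0,\qquad HW\ge0,\qquad Q>0 .
\end{equation}
Since $\FT-Q=\dot W-HW$, Eq.\ (\ref{coop2}) also gives
\begin{equation}\label{tau}
\FT-Q=\frac{\Gamma(u)-\dot u}{H^2}J+\epsilon(1+2u)HW\ge0 .
\end{equation}

For $t\le t_2$ we take $\nu=0$. There $u=1$, $J=|H|Q$ and $\Theta=-J/2$. Equations (\ref{tau}), (\ref{GK}) and (\ref{F0}) become
\begin{equation}\label{past}
\FT=(3-\epsilon)Q+3\epsilon HW,\qquad \GS=3Q,\qquad \FS=(1+\epsilon)Q+\epsilon HW .
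\end{equation}
Each of these is at least $Q$. By (\ref{coop1}),
\begin{equation}
\frac{d\ln J}{ds}\ge|H|(1-2\epsilon)=\frac{d\ln(aH^2)}{ds}.
\end{equation}
Thus $Q$ is at least a positive constant times $a|H|$, and all four coefficients diverge as $t\to-\infty$.

\subsection{What happens when $\Theta$ changes sign?}

Only the scalar sector on $[t_2,t_0]$ remains. Here $\Theta$ passes from negative to positive values, and the no-go argument forbids $\nu\equiv0$. We choose $\nu\geq0$ through
\begin{equation}
n=3QH^4\nu=C\,B(t),\qquad B(t)=\exp\left[-\frac1{t-t_2}-\frac1{t_0-t}\right],
\end{equation}
with $B=0$ outside $(t_2,t_0)$ and a constant $C>0$. Then $\Theta^2+n>0$ throughout. So the scalar coefficients are smooth, $\GS>0$, and $\KS\ge0$.

To treat $\FS$, note that $Z=J\dot H/H^3$ is positive on $[t_2,t_0]$, because $J>0$, $H<0$ and $\dot H<0$. Where $\Theta\ne0$, put $\chi=(1+CB/\Theta^2)^{-1}\in(0,1]$. Equation (\ref{FD}) can then be written as
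\begin{equation}\label{convex}
\FS=(1-\chi)Z+\chi\FS^0+\dot\chi\,\frac{J^2}{4H^2\Theta}.
\end{equation}
We divide the interval into three parts, chosen independently of $C$.

$\bullet$ Just after $t_2$ we have $\Theta<0$, and $\FS^0>0$ by (\ref{past}). The ratio $B/\Theta^2$ increases, since $\dot B/B\to+\infty$. So $\dot\chi\le0$, and (\ref{convex}) is positive for every $C$.

$\bullet$ Just before $t_0$ we have $\Theta>0$, and $\FS^0>0$ by (\ref{midS}). The ratio $B/\Theta^2$ decreases. So $\dot\chi\ge0$, and (\ref{convex}) is again positive for every $C$.

$\bullet$ On the compact interval in between, $B$ has a positive minimum. Thus $\Delta$ and $\dot\Delta$ are uniformly $O(1/C)$. By (\ref{FD}), $\FS\to Z>0$ uniformly as $C\to\infty$.

For large $C$ we conclude that $\FS>0$ on $[t_2,t_0]$. The uniform lower bounds in (ii) and (iii) now follow from (\ref{past}) for $t\le t_2$, from compactness on $[t_2,t_1]$, and from $Q=\FT=F\ge F_1$ for $t\ge t_1$.

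\subsection{The Lagrangian}

For $t\le t_1$ define
\begin{equation}\label{rec}
d=-\frac{\nu}{4\dot H^2},\qquad \beta=\frac{W+3H\nu}{J},\qquad M=\frac{J^2}{J\dot R+12\dot H^2(HW+3H^2\nu)},
\end{equation}
with $d=0$ outside $[t_2,t_0]$. The function $d$ is smooth, because $\dot H\ne0$ on that interval. The denominator of $M$ is positive, because $J>0$, $\dot R>0$, $HW\ge0$ and $\nu\ge0$. So $M$ is smooth and positive, and both relations (\ref{chain}) hold.

Since $\dot R>0$, every function of $t\le t_1$ is a smooth function of $R\in(R_-,R_1]$. Let $\bar G(R)$ be the background value of $G$, and define
\begin{equation}\label{final}
f(R,G)=\bar f+\xi\,(G-\bar G)+\frac{\beta^2M+d}{32}\,(G-\bar G)^2 .
\end{equation}
On the curve $G=\bar G$ we have $f=\bar f$ and $f_G=\xi$. By (\ref{fbar}), we also have $f_R=d\bar f/dR-\xi\,d\bar G/dR=F$. So the Friedmann equations of (\ref{final}) are satisfied.

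It remains to check the Hessian of (\ref{final}) on the curve. It has the same $(2,2)$ entry, $16f_{GG}=\beta^2M+d$, as the matrix (\ref{hess}) built from (\ref{rec}). Both matrices are symmetric, and both send $(\dot R,12H\dot H^2)$ to $(J,W)$. Since $\dot R\ne0$, they are equal. The perturbations of (\ref{final}) therefore have exactly the coefficients estimated above.

For $t\ge t_0$ we have $\xi=\beta=d=0$, so $f$ depends on $R$ alone. Near $R_1$ it equals $f_0$, and we set $f=f_0$ for $R\ge R_1$. By (\ref{noreturn}), the later evolution never re-enters the region $R<R_1$. It is thus the solution of section 5, with $M=f_0''>0$. This completes the proof of Theorem 2. $\square$

\section{Summary and Conclusion}

The action of \cite{Milani} admits a bounce, crossings of the phantom divider and inflation without its phantom field. In section 3 we wrote the scalar action in a form that shows how the Hessian of $f$ lifts the Horndeski obstruction. In sections 5 and 6 we used this to construct a complete flat bounce with no ghost or gradient instability at any time, and with a Planck mass bounded away from zero. The Lagrangian is that of Starobinsky with a cosmological constant for all $R\ge3\Lambda$.

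Section 4 shows that the unusual past of this solution cannot be avoided. By Theorem 1(b), $f_R\to-\infty$ as $t\to-\infty$, so $f$ does not extend smoothly to the limiting point of the trajectory. Every stable vacuum bounce with $M\neq0$ has $f_R\le-c\,a$ at one of its two ends.

The result has four limitations.

$\bullet$ It concerns linear perturbations of FLRW. De Felice and Tanaka \cite{DT} showed that an $f(R,G)$ theory with nondegenerate Hessian has an additional ghost mode on anisotropic backgrounds, which becomes infinitely heavy in the isotropic limit. Our theory should therefore be read as an effective description near FLRW. A degenerate Hessian gives $\nu=0$ and restores the no-go argument.

$\bullet$ Propagation can be superluminal during the contraction, by Eq.\ (\ref{tau}) and through the $k^4$ term.

$\bullet$ We have not addressed the growth of shear and of long-wavelength modes during the contraction.

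$\bullet$ The function $f$ was designed from the solution, and is not derived from a microscopic theory.

Including a fluid in the stable solution, and computing the scale of the nonlinear interactions, are left for future work.

\section{Appendix}

\subsection{Background equations and the action with fixed coefficients}

Let $\delta R$ and $\delta G$ be the deviations from the background values at the same $t$. To second order,
\begin{equation}\label{split}
f=F(t)R+\xi(t)G-U(t)+\tfrac12\left(f_{RR}\delta R^2+2f_{RG}\delta R\,\delta G+f_{GG}\delta G^2\right).
\end{equation}
Introduce the lapse $N$, the spatial metric $\gamma_{ij}$ and the extrinsic curvature $K_{ij}$. Let $\mathcal R$ and $\mathcal G_{ij}$ be the Ricci scalar and Einstein tensor of $\gamma_{ij}$. Up to a spatial divergence, the Chern-Gauss-Bonnet formula gives $\sqrt{-g}\,G=8\,\partial_t[\sqrt\gamma(\det K^i{}_j-\mathcal G_{ij}K^{ij})]$. The first three terms of (\ref{split}) thus contribute the Lagrangian density
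\begin{equation}\label{ADM}
L_0=\sqrt\gamma\left\{\frac N2\left[F(\mathcal R+K_{ij}K^{ij}-K^2)-U\right]-\dot FK-W(\det K^i{}_j-\mathcal G_{ij}K^{ij})\right\}.
\end{equation}
For a homogeneous metric this is
\begin{equation}\label{mini}
L_0=-a^3\left[\frac{3FH^2+3\dot FH}{N}+\frac{WH^3}{N^3}+\frac{NU}{2}\right],\qquad H=\frac{\dot a}{a}.
\end{equation}
Varying $N$ and $a$, with sources $\rho_{tot}$ and $p_{tot}$, gives
\begin{equation}
3H^2F+3HJ-\tfrac12U=\rho_{tot},\qquad 3H^2F+2HJ+2\dot HF+\dot J-\tfrac12U=-p_{tot}.
\end{equation}
The $T$ dependence adds $f_T(\rho+p)$ to the density and nothing to the pressure \cite{Harko,Milani}. The first equation is (\ref{fr1}), and the difference of the two is (\ref{fr2}).

In vacuum, now take $N=1+\alpha$, $N_i=\partial_i\vartheta$ and $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, and write $Y=\partial^2\vartheta/a^2$. The second-order terms of (\ref{ADM}) fall into three groups.

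$\bullet$ The terms without spatial derivatives follow from (\ref{mini}) with $a\to ae^\zeta$. After use of the background equations they are $a^3[-3Q\dot\zeta^2+6\Theta\alpha\dot\zeta-3H(HQ+J)\alpha^2]$.

$\bullet$ The terms quadratic in the shift are spatial divergences. Those linear in it give $2a^3(Q\dot\zeta-\Theta\alpha)Y$.

$\bullet$ The curvature terms are $\frac12\sqrt\gamma\,\mathcal R\,[NF-W(H+\dot\zeta)/N]$, where $\sqrt\gamma\,\mathcal R=-ae^\zeta[4\partial^2\zeta+2(\partial\zeta)^2]$. After integration by parts they give $a\FT(\partial\zeta)^2-2aQ\alpha\,\partial^2\zeta$.

Their sum is the Horndeski quadratic action of \cite{KYY}. For a Fourier mode put $q=k^2/a^2$ and $y=\dot\zeta-H\alpha$, and replace $Y$ by $\kappa=\delta K=3y-Y$. The sum becomes
\begin{equation}\label{L0}
L_0/a^3=3Qy^2-2Q\kappa y+\alpha(J\kappa+2Qq\zeta)+\FT q\zeta^2 .
\end{equation}

\subsection{Calculation of the scalar action}

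Let $\hat n^\mu$ be the unit normal to the slices, and $S_{\mu\nu}$ the traceless Ricci tensor. We use the identity
\begin{equation}
G=C_{\mu\nu\rho\lambda}C^{\mu\nu\rho\lambda}-2S_{\mu\nu}S^{\mu\nu}+\tfrac16R^2 .
\end{equation}
On the background the Weyl tensor vanishes and $S_{\mu\nu}=-2\dot H(\hat n_\mu\hat n_\nu+g_{\mu\nu}/4)$. The Gauss equation gives $S_{\mu\nu}\hat n^\mu\hat n^\nu=\frac12(\mathcal R+K^2-K_{ij}K^{ij})-R/4$. Its variation is $2E-\delta R/4$, where $E=q\zeta+H\kappa$. Therefore
\begin{equation}
\delta G=8\dot H\left(2E-\tfrac14\delta R\right)+\tfrac13R\,\delta R=4H^2\delta R+16\dot HE .
\end{equation}
In other words, $(\delta R,\delta G)=\delta R\,e_1+4\dot HE\,e_2$. By (\ref{hess}), the last term of (\ref{split}) adds to $L_0/a^3$ the quantity
\begin{equation}
\tfrac14M(\delta R+4\beta\dot HE)^2-\nu E^2 .
\end{equation}

With an auxiliary field $v$, the first of these terms is equivalent to $\frac12v(\delta R+4\beta\dot HE)-v^2/(4M)$. On shell $v=\delta F+4H^2\delta\xi$, and a time shift $\delta t$ acts as $v\to v-J\delta t$. For $J\neq0$ the condition $v=0$ fixes the time gauge completely, so it may be imposed in the action. This leaves $L_S=L_0-a^3\nu E^2$.

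Next introduce a momentum $\pi$, by replacing $3Qy^2-2Q\kappa y$ with the equivalent expression $\pi y-(\pi+2Q\kappa)^2/(12Q)$. The lapse becomes a Lagrange multiplier, and imposes $J\kappa=H\pi-2Qq\zeta$. Substituting for $\kappa$,
\begin{equation}
\frac{L_S}{a^3}=\pi\dot\zeta-\frac{(\Theta\pi-2Q^2q\zeta)^2}{3QJ^2}-\frac{\nu\left[H^2\pi+(J-2HQ)q\zeta\right]^2}{J^2}+\FT q\zeta^2 .
\end{equation}
No division by $H$ or $\Theta$ has been made.

Write the sum of the two fractions as $c_1\pi^2+2c_2q\pi\zeta+c_3q^2\zeta^2$. Using $\Theta(J-2HQ)+2H^2Q^2=J^2/2$, we find
\begin{equation}
c_1=\frac{\Theta^2+n}{3QJ^2},\qquad c_2=-2c_1X,\qquad c_1c_3-c_2^2=\frac{\nu}{12Q},
\end{equation}
with $X$ as in (\ref{FX}). Eliminating $\pi$ gives
\begin{equation}
\frac{L_S}{a^3}=\frac{\dot\zeta^2}{4c_1}+2Xq\zeta\dot\zeta+\FT q\zeta^2-\frac{\nu}{12Qc_1}q^2\zeta^2 .
\end{equation}
One integration by parts yields Eqs.\ (\ref{LS})--(\ref{FX}).

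\subsection{Other forms of the gradient coefficient}

Since $H^2Q^2-\Theta(HQ-J/2)=J^2/4$, we have $X=Q/H-J/(2H^2)+\Delta$. The definitions (\ref{defs}) and the vacuum equation (\ref{fr2}) give
\begin{equation}
\frac1a\frac{d}{dt}\frac{aQ}{H}=\FT+\frac JH-\frac{F\dot H}{H^2},\qquad
\frac1a\frac{d}{dt}\frac{aJ}{2H^2}=\frac JH-\frac{F\dot H}{H^2}-\frac{J\dot H}{H^3}.
\end{equation}
Their difference proves (\ref{FD}).

For $\nu=0$, Eq.\ (\ref{FX}) reads $\Theta^2\FS^0=HQ^2\Theta+2Q\dot Q\Theta-Q^2\dot\Theta-\FT\Theta^2$. Substituting
\begin{equation}
\dot Q=J+\dot HW+H(\FT-Q),\qquad \dot\Theta=H\left(\dot Q+\dot HW+\tfrac12J\right)
\end{equation}
gives (\ref{F0}).

These formulas can be checked by hand against the example in section V of \cite{DS}. Take $f=R+m^6/(R^2-\frac{12}{5}G)$ and its late-time solution $a\propto t^{5/2}$, on which the second term dominates. At $t=1$, after removing a common positive factor, that term gives
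\begin{equation}
Q=72,\qquad J=-240,\qquad \Theta=60,\qquad \nu=\tfrac{256}{75},
\end{equation}
and $\Delta\propto t^7$. Equations (\ref{GK}) and (\ref{FD}) then give $\FS/\GS=37/45$ and $H^2\KS/\GS=8/81$. These are the values of Eqs.\ (75) and (76) of \cite{DS}.

\begin{thebibliography}{99}
\bibitem{quintom} Y.-F. Cai, T. Qiu, Y.-S. Piao, M. Li and X. Zhang. \textit{JHEP}, 10: 071, (2007).
\bibitem{Starobinsky} A. A. Starobinsky. \textit{Phys. Lett. B}, 91: 99, (1980).
\bibitem{DS} A. De Felice and T. Suyama. \textit{JCAP}, 06: 034, (2009), arXiv:0904.2092.
\bibitem{Harko} T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov. \textit{Phys. Rev. D}, 84: 024020, (2011).
\bibitem{Milani} F. Milani. \textit{Modified $f(R,G,T)$ Gravity in the Quintom model, and Inflation}, arXiv:2409.00656.
\bibitem{follow} \textit{Bouncing Theory in the Modified $f(R,G,T)$ Gravity}, arXiv:2503.20709; \textit{Non-singular Bouncing Cosmology in $f(R,G,T)$--Quintom model}, arXiv:2510.00688.
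\bibitem{local} K. Bamba et al. arXiv:1403.3242; N. Paul, S. N. Chakrabarty and K. Bhattacharya. arXiv:1405.0139; G. G. L. Nashed and A. Eid. arXiv:2603.27629.
\bibitem{LMR} M. Libanov, S. Mironov and V. Rubakov. \textit{JCAP}, 08: 037, (2016).
\bibitem{Kobayashi} T. Kobayashi. \textit{Phys. Rev. D}, 94: 043511, (2016).
\bibitem{AK} S. Akama and T. Kobayashi. \textit{Phys. Rev. D}, 95: 064011, (2017).
\bibitem{APR} Y. Ageeva, P. Petrov and V. Rubakov. arXiv:2104.13412.
\bibitem{beyond} Y. Cai, Y. Wan, H.-G. Li, T. Qiu and Y.-S. Piao. arXiv:1610.03400; P. Creminelli, D. Pirtskhalava, L. Santoni and E. Trincherini. arXiv:1610.04207; R. Kolevatov, S. Mironov, N. Sukhov and V. Volkova. arXiv:1705.06626.
\bibitem{Nilsson} N. A. Nilsson. \textit{A Stable Vector Bounce}, arXiv:2611.19402.
\bibitem{review} S. Mironov and V. Volkova. arXiv:2409.16108.
\bibitem{SP} L. Sberna and P. Pani. arXiv:1708.06371.
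\bibitem{Yoshida} D. Yoshida, J. Quintin, M. Yamaguchi and R. H. Brandenberger. arXiv:1704.04184.
\bibitem{k4} P. Creminelli, M. A. Luty, A. Nicolis and L. Senatore. \textit{JHEP}, 12: 080, (2006); D. Pirtskhalava, L. Santoni, E. Trincherini and P. Uttayarat. \textit{JHEP}, 12: 151, (2014).
\bibitem{IS} A. Ijjas and P. J. Steinhardt. \textit{Phys. Rev. Lett.}, 117: 121304, (2016).
\bibitem{KYY} T. Kobayashi, M. Yamaguchi and J. Yokoyama. \textit{Prog. Theor. Phys.}, 126: 511, (2011).
\bibitem{DT} A. De Felice and T. Tanaka. \textit{Prog. Theor. Phys.}, 124: 503, (2010), arXiv:1006.4399.
\bibitem{GW} G. J. Galloway and E. Woolgar. \textit{J. Geom. Phys.}, 86: 359, (2014).
\end{thebibliography}
\end{document}
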